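\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\EP}{{\rm EP}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\St}{{\rm St}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\diag}{{\rm diag}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Zt}{\tilde{Z}}
\newcommand{\Dx}{D^{\times}}
\newcommand{\Ex}{E^{\times}}
\newcommand{\Fx}{F^{\times}}
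\newcommand{\Lx}{L^{\times}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathfrak{e}}

\title[Metaplectic branching laws and the Shimura lift]{Branching laws for metaplectic $\GL_2$ and the Shimura lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and $D$ the quaternion division algebra over $F$. We determine the multiplicity of every irreducible representation of $\GL_2(F)$, and of $\Dx$, in every irreducible genuine representation of the two fold cover of $\GL_2(E)$. For discrete series the answer involves the Shimura lift and the symmetric and exterior squares of a representation of $\Dx$. Earlier results for discrete series gave sums of multiplicities under a hypothesis on splittings. We show that this hypothesis never holds.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb{Q}_p$, with $p=2$ allowed, $E=F(\sqrt d)$ is a quadratic extension, and $D$ is the quaternion division algebra over $F$. The group $G=\GL_2(E)$ contains $H=\GL_2(F)$ and, through an isomorphism $D\otimes E\cong M_2(E)$, the group $\Dx$. For a discrete series representation $\sigma$ of $H$ we write $\sigma'$ for its Jacquet-Langlands transfer to $\Dx$. D.~Prasad \cite{Pr92} proved that an irreducible infinite dimensional representation of $G$ with the right central character has exactly one of $\sigma$ and $\sigma'$ as a quotient, and has it once.

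We study the same restriction problem for the metaplectic cover. Write $(\,,)$ and $(\,,)_F$ for the Hilbert symbols of $E$ and $F$. The cover is the set $\Gt=G\times\{\pm1\}$, with multiplication defined by Kubota's cocycle
\[
\beta(g_1,g_2)=\left(\frac{X(g_1g_2)}{X(g_1)},\ \frac{X(g_1g_2)}{X(g_2)\det g_1}\right),
\]
where $X(g)$ is the lower left entry of $g$ if that is non-zero, and the lower right entry otherwise. The same cocycle defines $\Gt_{\C^\times}=G\times\C^\times$. A representation of $\Gt$ is genuine if $(1,-1)$ acts by $-1$, and we extend it to $\Gt_{\C^\times}$ by letting $(1,c)$ act by $c$. One has $(t,x)=(t,N_{E/F}x)_F$ for $t\in\Fx$, so $\beta$ is trivial on $H$, and we embed $H$ by $h\mapsto(h,1)$. By a theorem of Patel \cite{Pa14}, there are also splittings $j:\Dx\to\Gt_{\C^\times}$.

Let $A$, $N$, $B$ be the diagonal, upper unipotent and upper triangular subgroups of $\GL_2$, and $\delta$ the modulus character of $B(F)$. For a character $\chi=(\chi_1,\chi_2)$ of $A(F)$, let $I(\chi)$ be the normalized principal series of $H$. Fix a non-trivial character $\psi$ of $E/F$. For a genuine representation $\pi$, the twisted Jacquet module $W(\pi)=\pi_{N(E),\psi}$ is a module for the inverse image $\Zt$ of the center of $G$. For a character $\omega$ of $\Fx$ put
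\[
w(\pi,\omega)=\dim\Hom_{\Fx}(W(\pi),\omega).
\]
We also put
\[
C=\Fx\cap E^{\times2}=F^{\times2}\cup dF^{\times2},\qquad C^{1/2}=\Fx\cup\sqrt d\,\Fx,\qquad k=[\Ex:\Fx E^{\times2}].
\]
Then $k=[\Fx:C]\geq2$ and $k^2=[\Ex:E^{\times2}]=4/|2|_E$. The center of $\Gt$ lies over $E^{\times2}$. A representation of $H$ (respectively $\Dx$) with central character $\omega$ is called \emph{compatible} with $\pi$ if $\omega(c)=\omega_\pi(c,1)$ (respectively $\omega(c)=\omega_\pi(j(c))$) for all $c\in C$, where $\omega_\pi$ is the central character of $\pi$. Only compatible representations can occur in $\pi$.

To compare the two restrictions, Prasad asked whether splittings over $H$ and over $\Dx$ can be chosen so that, for every quadratic extension $L$ of $F$, the two resulting embeddings of $\Lx$ in $\Gt_{\C^\times}$ are conjugate. The question is left open in \cite{Pa14}, and a positive answer is the Working Hypothesis of \cite{Pa17}. The main theorem of that paper is the following.

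\begin{theorem}[Patel \cite{Pa17}]\label{patel}
Let $\pi$ be an irreducible genuine representation of $\Gt$ and $\sigma$ a compatible irreducible representation of $H$. In {\rm(B)} and {\rm(C)} assume the Working Hypothesis.
\begin{enumerate}
\item[(A)] If $\sigma=I(\chi)$ and $\Hom_{A(F)}(\pi_{N(E)},\chi\delta^{1/2})=0$, then $\dim\Hom_H(\pi,\sigma)=w(\pi,\omega_\sigma)$.
\item[(B)] Let $\pi$ be a principal series and $\sigma$ a discrete series which is not a quotient of the part of $\pi$ attached to the closed $H$-orbit in $\mathbb{P}^1(E)$. Then
\[
\dim\Hom_H(\pi,\sigma)+\dim\Hom_{\Dx}(\pi,\sigma')=k.
\]
\item[(C)] For $\sigma$ supercuspidal the same identity holds with $\pi\oplus\pi'$ in place of $\pi$, whenever $\pi\oplus\pi'$ has the central character and the twisted Jacquet module of a principal series.
\end{enumerate}
\end{theorem}

Patel and Prasad have also treated restriction to $\widetilde{\SL}_2$ \cite{PP16} and to tori \cite{PP18}. For restriction to $H$ and $\Dx$ we know of nothing beyond Theorem \ref{patel}.

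Our first result answers Prasad's question. The map $(g,c)\mapsto c^2$ is a character of $\Gt_{\C^\times}$. Its composite with a splitting $j$ is therefore $\nu_j\circ\det$ for a character $\nu_j$ of $\Fx$.

\begin{theorem}\label{split}
Every splitting $j$ over $\Dx$ has $\nu_j(-1)=-1$. Consequently, for every $E/F$, the two fold cover $\Gt$ does not split over $\Dx$, and the Working Hypothesis is false.
\end{theorem}

The conclusions of Theorem \ref{patel} are affected as well. We show in Section \ref{sums} that the identity in (B) can be saved exactly when $-1$ is not a norm from $E$, and that the identity in (C) has counterexamples for every choice of splittings. So a different relation between $H$ and $\Dx$ is needed.

The relation we find passes through the Shimura lift $\Pi$ of $\pi$. This is the irreducible representation of the linear group $G$ constructed by Flicker (Theorem \ref{flicker} below). For a finite dimensional representation $\rho$ of $\Dx$ put
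\[
m^{(2)}(\Pi,\rho)=\dim\Hom_{\Dx}(\Pi,\Sym^2\rho)-\dim\Hom_{\Dx}(\Pi,\wedge^2\rho).
\]
No covering group enters this number. To treat all principal series we need one more definition. For $t\in\Ex$ let $\kappa_t$ be the character $(t,\cdot)$ of $\Ex$, and let $\gamma(s,\cdot,\psi)$ be Tate's gamma factor.

\begin{definition}\label{exc}
Put $e(\pi,\chi)=1$ in the following two cases, and $e(\pi,\chi)=0$ otherwise.
\begin{enumerate}
\item[(i)] $\Pi=\lambda\circ\det$, $\chi_1\neq\chi_2$, and $\chi_1(x^2)=\chi_2(x^2)=\lambda(x)$ for $x\in C^{1/2}$.
\item[(ii)] $\Pi$ is the irreducible principal series $\Ind(\xi_1,\xi_2)$ with $\xi_1\neq\xi_2$; we have $\chi=(\eta_1,\eta_2)\delta^{1/2}$ with $\eta_i(x^2)=\xi_i(x)$ for $x\in C^{1/2}$; and
\begin{equation}\label{gammacond}
\gamma(\tfrac12,\theta\kappa_t,\psi)=\theta(t)\,\gamma(\tfrac12,\theta,\psi)\quad\text{for all }t\in\Fx,
\end{equation}
where $\theta$ is a character of $\Ex$ with $\theta^2=\xi_1/\xi_2$ and $\theta|_{\Fx}=\eta_1/\eta_2$.
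\end{enumerate}
\end{definition}

Two choices of $\theta$ differ by some $\kappa_t$ with $t\in\Fx$, so \eqref{gammacond} does not depend on the choice. It is automatic when $\eta_1=\eta_2$, by the theorem of Fr\"ohlich and Queyrut \cite{FQ}. We can now state the main theorem. Twists by characters are always taken through the determinant.

\begin{theorem}\label{main}
Let $\pi$ be any irreducible genuine representation of $\Gt$, and $\Pi$ its Shimura lift.
\begin{enumerate}
\item[(A)] For every principal series $I(\chi)$ of $H$, irreducible or not,
\[
\dim\Hom_H(\pi,I(\chi))=w(\pi,\chi_1\chi_2)+e(\pi,\chi).
\]
\item[(B)] For every compatible discrete series representation $\sigma$ of $H$,
\[
\dim\Hom_H(\pi,\sigma)+m^{(2)}(\Pi,\sigma')=w(\pi,\omega_\sigma).
\]
For every compatible character $\eta\circ\det$ of $H$,
\[
\dim\Hom_H(\pi,\eta\circ\det)=\dim\Hom_{\Dx}(\Pi,\eta^2\circ\det)+e\big(\pi,(\eta,\eta)\delta^{1/2}\big).
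\]
\item[(C)] For every splitting $j$ and every compatible irreducible representation $\rho$ of $\Dx$,
\[
\dim\Hom_{\Dx}(\pi\circ j,\rho)=m^{(2)}(\Pi\otimes\nu_j,\rho).
\]
\end{enumerate}
\end{theorem}

Thus each multiplicity is determined separately, for all irreducible pairs, with no auxiliary representation $\pi'$. Known results on trilinear forms express $m^{(2)}$ by root numbers. Below, $\epsilon$ is the root number of the indicated Langlands parameter, ${\rm As}$ is the Asai lift, ${\rm Ad}$ is the three dimensional adjoint lift, and $\omega_{E/F}$ is the quadratic character attached to $E$.

\begin{corollary}\label{roots}
Let $\Pi$ be an infinite dimensional irreducible representation of $G$, and $\sigma$ a discrete series of $H$ whose central character $\omega$ satisfies $\omega^2=\omega_\Pi|_{\Fx}$. Then
\[
m^{(2)}(\Pi,\sigma')=\frac{\omega(-1)}4\sum_{\varrho}\big(\epsilon({\rm Ad}\,\sigma\otimes\varrho)-\epsilon(\varrho)\big)\big(1-\omega_{E/F}(-1)\,\epsilon({\rm As}\,\Pi\otimes\omega^{-1}\otimes\varrho)\big).
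\]
The sum is over the discrete series $\varrho$ of ${\rm PGL}_2(F)$ and has finitely many non-zero terms.
\end{corollary}

Outside a finite set the answer is simpler. For an irreducible representation $\sigma$ of $H$ or $\Dx$, let $Y(\sigma)$ be the set of characters $\eta\neq1$ of $\Fx$ with $\sigma\otimes\eta\cong\sigma$.

\begin{corollary}\label{almost}
Fix $\pi$ and $j$. For all but finitely many compatible discrete series $\sigma$ of $H$ and compatible irreducible representations $\rho$ of $\Dx$,
\begin{align*}
\dim\Hom_H(\pi,\sigma)&=\sum_{\eta\in Y(\sigma)}w(\pi,\omega_\sigma\eta),\\
\dim\Hom_{\Dx}(\pi\circ j,\rho)&=\sum_{\eta\in Y(\rho)}w(\pi,\omega_\rho\nu_j^{-1}\eta).
\end{align*}
If $\pi$ is a Weil representation there are no exceptions.
\end{corollary}

We describe the proofs briefly. Theorem \ref{split} comes from squaring the quaternions of trace zero. Part (A) starts from the Kirillov model, as in \cite{Pr92,Pa17}; the new step is to compute the torsion of $\pi_{N(F)}$ as an $A(F)$-module. For (B) and (C) we prove an integral formula for multiplicities in Section \ref{formula}. It has the shape of Waldspurger's formula for orthogonal groups \cite{Wa}, in the Euler-Poincar\'e form proposed by Prasad \cite{Pr18}. We truncate $\pi$ using the complex of Schneider and Stuhler \cite{SS} on the tree of $H$. The error in the formula is then proportional to $\dim\sigma'$. Comparison with a principal series, the method of \cite{Pr92,Pa17}, shows that the error is $O(\sqrt{\dim\sigma'})$, so it is zero. Finally, a genuine character is supported on squares, and the substitution $x=y^2$ turns the integral into $m^{(2)}$.

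\section{Splittings and the Shimura lift}

\subsection{Proof of Theorem \ref{split}}

\begin{lemma}\label{square}
Let $g\in G$ have lower left entry $c$.
\begin{enumerate}
\item If $\tr g\neq0$, then $\beta(g,g)=(\tr g,-\det g)$.
\item If $\tr g=0$, so that $g^2$ is the scalar $z=-\det g$, then $\beta(g,g)=(z,-c)$ if $c\neq0$, and $\beta(g,g)=1$ if $c=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $c=0$ and the diagonal entries are $x,y$, then $\beta(g,g)=(x,y)$. This is $(x+y,-xy)$ if $x+y\neq0$, and $1$ otherwise. Let $c\neq0$. If $T=\tr g\neq0$, then $X(g^2)=cT$ and $\beta(g,g)=(T,T/\det g)=(T,-\det g)$. If $T=0$, then $X(g^2)=z$ and $\beta(g,g)=(z/c,-1/c)=(z,-c)$.
\end{proof}

Write $\nu=\nu_j$. By the definition of $\nu$,
\begin{equation}\label{jsq}
j(g^2)=\big(g^2,\ \nu(\det g)\,\beta(g,g)\big)\qquad(g\in\Dx).
\end{equation}
Conjugating $j$ does not change $\nu$. So we may take $D$ to consist of the matrices $\left(\begin{smallmatrix}x&b\bar y\\ y&\bar x\end{smallmatrix}\right)$ with $x,y\in E$, where $b\in\Fx$ and $(d,b)_F=-1$.

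Let $z\in\Fx$ be a non-square. As $F(\sqrt z)$ embeds in $D$, we have $z=g^2$ with
\[
g=\begin{pmatrix}r\sqrt d&b\bar y\\ y&-r\sqrt d\end{pmatrix},\qquad r\in F,\qquad z=dr^2+by\bar y.
\]
We claim that
\begin{equation}\label{claim}
\beta(g,g)=-(z,-bd)_F.
\end{equation}
If $y=0$, both sides are $1$. If $y\neq0$, Lemma \ref{square} gives $\beta(g,g)=(z,y\bar y)_F$. Since $dz-bdy\bar y=(dr)^2$, we have $(dz,-bdy\bar y)_F=1$. Both $-d$ and $y\bar y$ are norms from $E$, so $(d,-bdy\bar y)_F=-1$. Hence $(z,-bdy\bar y)_F=-1$, which is \eqref{claim}.

Write $j(z)=(z,\alpha(z))$ for $z\in\Fx$. Then $\alpha$ is a character, because $\beta$ is trivial on $\Fx$. By \eqref{jsq} and \eqref{claim}, the character $z\mapsto\alpha(z)\nu(z)^{-1}(z,-bd)_F$ takes the value $-\nu(-1)$ at every non-square. There are two non-squares whose product is a non-square, so this value is $1$. Thus $\nu(-1)=-1$.

A splitting with values in $\Gt$ would have $\nu=1$, so there is none. Next, take $x\in\Dx$ of reduced norm $-1$ and a quadratic subfield $L$ containing it. The character $(g,c)\mapsto c^2$ is $-1$ at $j(x)$. Every splitting over $H$ has the form $h\mapsto(h,\eta(\det h))$, and on the image of $x\in\Lx\subset H$ the same character is $\eta(-1)^2=1$. So the two images of $x$ are not conjugate. This proves Theorem \ref{split}. \qed

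For any embedding of $D$, \eqref{jsq} and Lemma \ref{square} also give
\begin{equation}\label{jvalues}
j(y^2)=(y^2,\nu(\det y))\quad\text{if }\tr y\neq0,\qquad\quad j(d)=(d,\nu(-d)).
\end{equation}
Here we use that $\tr y$ and $\det y$ lie in $F$, and that $d$ is a square in $E$.

\subsection{Genuine representations}\label{genuine}
We recall the standard facts; see \cite{Fl,GHPS,GPS} and \cite[\S3]{Pa17}. Let $\gamma_\psi$ be the normalized Weil index. It is trivial on squares and satisfies $\gamma_\psi(xy)=(x,y)\gamma_\psi(x)\gamma_\psi(y)$. It is also trivial on $\Fx$, since for $t\in\Fx$ the function $\psi(tx^2)$ is trivial on the self-dual subgroup $F$ of $E$. The genuine characters of $\Zt$ are the $\mu(x,\pm1)=\pm\lambda(x)\gamma_\psi(x)$, with $\lambda$ a character of $\Ex$. We call $\lambda$ even or odd according to the sign $\lambda(-1)$. Conjugation by $a(t)=(\diag(t,1),1)$ takes $\mu$ to $\mu\kappa_t$.

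Given even characters $\xi_1,\xi_2$ of $\Ex$, there is a unique irreducible genuine representation $\tau=\tau(\xi_1,\xi_2)$ of $\widetilde{A(E)}$ on which $(\diag(x^2,y^2),1)$ acts by $\xi_1(x)\xi_2(y)$. It has dimension $k^2$. Each of $\Zt$ and $A(F)$ generates, together with the center, a maximal abelian subgroup of $\widetilde{A(E)}$. So $\tau$ contains exactly once each $\mu=\lambda\gamma_\psi$ with $\lambda^2=\xi_1\xi_2$, and
\begin{equation}\label{tauAF}
\tau|_{A(F)}=\bigoplus(\eta_1,\eta_2),\quad\text{over all pairs with }\eta_i(x^2)=\xi_i(x)\text{ on }C^{1/2}.
\end{equation}
The principal series $P(\tau)$ of $\Gt$ has $W(P(\tau))\cong\tau|_{\Zt}$. For every irreducible genuine $\pi$, the $\Zt$-module $W(\pi)$ is multiplicity free.

To each character $\lambda$ of $\Ex$ is attached a Weil representation $r_\lambda$, with central character $\lambda|_{E^{\times2}}$. The module $W(r_\lambda)$ is one dimensional, and $\Zt$ acts on it by $\lambda$ times a fixed normalized Weil index. So every genuine character of $\Zt$ is some $W(r_\lambda)$, and $\Fx$ acts on $W(r_\lambda)$ by $\lambda$. For $\lambda$ odd, $r_\lambda$ is supercuspidal. For $\lambda$ even, it is a subrepresentation of $P(\tau(\lambda|\cdot|_E^{-1/2},\lambda|\cdot|_E^{1/2}))$, and the quotient is a special representation $s_\lambda$. Both have irreducible Jacquet module. If $\xi_1/\xi_2\neq|\cdot|_E^{\pm1}$, then $P(\tau)$ is irreducible. All other irreducible genuine representations are supercuspidal.

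For $g\in G$ with eigenvalues $g_1,g_2$ put $\Delta(g)=|(g_1-g_2)^2/g_1g_2|_E^{1/2}$. Characters of representations are denoted by $\Theta$; for their basic properties on covering groups see \cite{Li}.

\begin{theorem}[Flicker \cite{Fl}, Flicker-Kazhdan \cite{FK}]\label{flicker}
To each irreducible genuine representation $\pi$ of $\Gt$ corresponds an irreducible representation $\Pi$ of $G$, with $\omega_\Pi(z)=\omega_\pi(z^2,1)$, such that for all regular semisimple $x\in G$
\begin{equation}\label{shimura}
\Delta(x)\,\Theta_\pi(x,1)=\frac{k^2}{4}\sum_{g\in G,\ g^2=x}\Delta(g)\,\Theta_\Pi(g).
\end{equation}
The lift of an irreducible $P(\tau(\xi_1,\xi_2))$ is $\Ind(\xi_1,\xi_2)$. The lift of $s_\lambda$ is the twisted Steinberg representation $\St\otimes\lambda$. The lift of $r_\lambda$ is $\lambda\circ\det$ for $\lambda$ even and $\St\otimes\lambda$ for $\lambda$ odd. All other lifts are supercuspidal.
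\end{theorem}

In \cite{FK}, and in the restatement \cite[\S3.1]{Zou}, the identity is written at the points $g^*=u(g)(g,1)^2$, where $u$ is the sign of Kazhdan and Patterson \cite{KP}. For the two fold cover of $\GL_2$ one has $u(g)=(\tr g,-\det g)$, so $g^*=(g^2,1)$ by Lemma \ref{square}. The vanishing of $\Theta_\pi$ away from squares is \cite[Proposition 3]{FK}.

\section{Part A of Theorem \ref{main}}

In this section $\pi$ is irreducible and genuine, $W=W(\pi)$, and $Q=\pi_{N(E)}$ is the unnormalized Jacquet module. We write $V[\omega]$ for the $\omega$-eigenspace of the scalars $\Fx$ in a module $V$. All Ext groups are taken among smooth representations on which $C$ acts by $\omega_\pi$. This category is a finite product, indexed by the compatible central characters $\omega$. Let $\varpi$ be a uniformizer of $F$.

\subsection{Torsion in the Jacquet module}
The Kirillov model sends $v\in\pi$ to the function $\varphi_v:\Ex\to W$ whose value at $x$ is the image of $\pi(a(x))v$. These functions vanish for $|x|$ large, they include the space $\mathcal{S}(\Ex,W)$ of compactly supported ones, and $Q$ is the space of their germs at $0$. The map $v\mapsto\varphi_v|_{\Fx}$ factors through $\pi_{N(F)}$, and it identifies $\mathcal{S}(\Ex,W)_{N(F)}$ with $\mathcal{S}(\Fx,W)$. So there is an exact sequence
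\begin{equation}\label{kir}
0\to\mathcal{S}(\Fx,W)\to\pi_{N(F)}\to Q\to0.
\end{equation}
All this is in \cite[\S2]{Pa17}. Let $Q_0\subset Q$ be the space of germs whose restriction to $\Fx$ is zero. It is stable under $A(F)$ and $\Zt$.

\begin{proposition}\label{torsion}
Each isotypic part of $\pi_{N(F)}$ for $a(\OO_F^\times)$ is finitely generated over $\mathcal{R}=\C[a(\varpi)^{\pm1}]$. If $I(\chi)$ is compatible and $e_0=\dim\Hom_{A(F)}(Q_0,\chi\delta^{1/2})$, then
\[
\dim\Hom_H(\pi,I(\chi))=w(\pi,\chi_1\chi_2)+e_0,\qquad\dim\Ext^1_H(\pi,I(\chi))=e_0.
\]
\end{proposition}

\begin{proof}
Let $V$ be an isotypic part of $\pi_{N(F)}[\omega]$. By \eqref{kir} it contains a free $\mathcal{R}$-module of rank $w(\pi,\omega)$ with finite codimension, so it is finitely generated of that rank. Consider the map $v\mapsto\varphi_v|_{\Fx}$ on $V$. Its image is torsion free, since a non-zero function vanishing for $|t|$ large is not killed by a non-zero polynomial in a translation. Its kernel meets $\mathcal{S}(\Fx,W)$ trivially and maps onto the corresponding part $V_0$ of $Q_0$. As $\mathcal{R}$ is a principal ideal domain,
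\[
V\cong\mathcal{R}^{w(\pi,\omega)}\oplus V_0.
\]
The Jacquet functor and parabolic induction are exact and adjoint. Hence
\[
\Ext^i_H(\pi,I(\chi))=\Ext^i_{A(F)}(\pi_{N(F)},\chi\delta^{1/2})=\Ext^i_{\mathcal{R}}(V,\chi\delta^{1/2}),
\]
where $V$ is the part selected by $\chi$. For the finite dimensional module $V_0$, the spaces $\Hom_{\mathcal{R}}$ and $\Ext^1_{\mathcal{R}}$ into a character have equal dimension.
\end{proof}

\subsection{Kirillov functions of a principal series}
Let $\tau=\tau(\xi_1,\xi_2)$, $n(x)=\left(\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right),1\right)$ and $s=\left(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),1\right)$. The Jacquet integral $f\mapsto\int_Ef(sn(x))\psi(-x)\,dx$ identifies $W(P(\tau))$ with $\tau$. Here and below, oscillatory integrals are limits over large balls. A change of variable gives, for $t\in\Fx$,
\begin{equation}\label{phi}
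\varphi_f(t)=|t|_E^{1/2}\,\tau(\diag(1,t),1)\,\Phi_f(t),\qquad\Phi_f(t)=\int_Ef(sn(x))\psi(-tx)\,dx.
\end{equation}
The map $f\mapsto f(1)$ sends the Jacquet module of $P(\tau)$ onto $\tau\otimes\delta$ as an $A(F)$-module. Its kernel is identified with the space of $\tau$ by $f\mapsto\int_Ef(sn(x))\,dx$. If $f(1)=0$, then $\Phi_f(t)$ equals this integral for $t$ small.

For general $f$, take the component on which $\Zt$ acts by $\mu=\lambda\gamma_\psi$, and put $\theta=\xi_1/\lambda$, so that $\theta^2=\xi_1/\xi_2$. The cocycle gives
\[
sn(x)=\left(\begin{pmatrix}x^{-1}&-1\\0&x\end{pmatrix},(x,-1)\right)\left(\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix},1\right).
\]
Since $\gamma_\psi(x)^2=(x,-1)$, we get $f(sn(x))_\mu=|x|_E^{-1}(\theta\gamma_\psi)(x)^{-1}f(1)_\mu$ for $|x|_E>R$, with $R$ large. So for $t$ small
\begin{equation}\label{asym}
\Phi_f(t)_\mu=\text{constant}+T_\theta(t)f(1)_\mu,\qquad T_\theta(t)=\int_{|x|_E>R}(\theta\gamma_\psi)(x)^{-1}\psi(-tx)\frac{dx}{|x|_E}.
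\end{equation}

\begin{lemma}\label{const}
Assume $\theta^2\neq|\cdot|_E^{\pm1}$. Then $T_\theta$ is constant near $0$ in $\Fx$ if and only if $\theta^2\neq1$ and \eqref{gammacond} holds.
\end{lemma}

\begin{proof}
Suppose $\theta^2=1$. For small $t$, the difference $T_\theta(\varpi^2t)-T_\theta(t)$ is the integral of $(\theta\gamma_\psi)^{-1}$ over $R|\varpi^2|_E<|x|_E\leq R$. This is a positive multiple of the Gauss sum $\sum_{x\in\Ex/E^{\times2}}(\theta\gamma_\psi)(x)^{-1}$. The sum has absolute value $k$, because the Hilbert symbol is non-degenerate. So $T_\theta$ is not constant.

Suppose $\theta^2\neq1$. Then $(\theta\gamma_\psi)^{-1}$ is a linear combination of non-trivial characters, so its integral over $|x|_E\leq R$, defined by analytic continuation, is finite. Hence near $0$ the function $T_\theta$ differs by a constant from the regularized integral $\Gamma(t)$ over all of $E$. We use Sweet's formula (see the appendix of \cite{GS} and \cite[\S2.6]{Sz}): for a character $\zeta$ of $\Ex$,
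\[
\int_E\zeta(x)\gamma_\psi(x)^{-1}\psi(x)\frac{dx}{|x|_E}=c\,\zeta(-1)\frac{\gamma(\frac12,\zeta,\psi)}{\gamma(0,\zeta^2,\psi_2)}
\]
in the sense of analytic continuation, where $\psi_2(x)=\psi(2x)$ and $c\neq0$ is independent of $\zeta$. Replace $x$ by $x/t$ in $\Gamma(-t)$ and take $\zeta=\theta^{-1}\kappa_t$. Since $\gamma(\frac12,\zeta,\psi)\gamma(\frac12,\zeta^{-1},\psi)=\zeta(-1)$, we obtain
\[
\Gamma(-t)=\frac{c}{\gamma(0,\theta^{-2},\psi_2)}\cdot\frac{\theta(t)}{\gamma(\frac12,\theta\kappa_t,\psi)}\qquad(t\in\Fx).
\]
Both gamma factors are finite and non-zero by the assumptions on $\theta^2$. As $\Gamma(\varpi^2t)=\theta(\varpi^2)\Gamma(t)$, this function is constant near $0$ exactly when it is constant on $\Fx$. That is condition \eqref{gammacond}.
\end{proof}

\subsection{Completion of the proof of Part A}
If $I(\chi)$ is not compatible, all terms in (A) vanish. Otherwise we must show that $e_0=e(\pi,\chi)$. For supercuspidal $\pi$ both are zero.

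Let $\pi=P(\tau)$ be irreducible. By \eqref{phi} and the remarks after it, $f\mapsto f(1)$ is injective on $Q_0$. Moreover, adding to $f$ a function vanishing at $1$ changes the constant in \eqref{asym} arbitrarily. So $Q_0$ is isomorphic to the sum of those $\Zt$-eigenlines of $\tau\otimes\delta$ for which $T_\theta$ is constant near $0$. A character $(\eta_1,\eta_2)$ in \eqref{tauAF} lies in $\tau[\eta_1\eta_2]$, and the eigenlines spanning this space are those with $\theta|_{\Fx}=\eta_1/\eta_2$. Lemma \ref{const} now gives case (ii) of Definition \ref{exc}.

Finally let $\pi$ be $s_\lambda$ or $r_\lambda$, with $\lambda$ even, and let $\omega$ be compatible. The space $Q[\omega]$ is a sum of $k$ distinct characters of $\Zt$, which $a(\Fx)$ permutes transitively. So $Q_0[\omega]$ is $0$ or $Q[\omega]$. On $\Fx$, the Kirillov functions of $\pi[\omega]$ take values in $W[\omega]$. Thus $Q_0[\omega]=Q[\omega]$ if $W[\omega]=0$.

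If $W[\omega]\neq0$, write $\pi$ as a quotient of some $P(\tau)$. Choose $f\in P(\tau)[\omega]$ with $f(1)=0$ such that $\int f(sn(x))\,dx$ has non-zero image in $W$. By \eqref{phi}, the image of $f$ in $\pi$ has a Kirillov function which is non-zero at all small $t\in F^{\times2}$. Hence $Q_0[\omega]=0$.

For $\pi=s_\lambda$ we have $\dim W[\omega]\geq k-1\geq1$, so $Q_0=0$. For $\pi=r_\lambda$, \eqref{tauAF} shows that $Q$ is the sum of the characters $\chi\delta^{1/2}$ with $\chi_i(x^2)=\lambda(x)$ on $C^{1/2}$. For these $\lambda|_{\Fx}=\chi_1^2$, so $W[\chi_1\chi_2]=0$ exactly when $\chi_1\neq\chi_2$. This is case (i), and Part (A) is proved. We have also shown that, for compatible $I(\chi)$,
\begin{equation}\label{extA}
\dim\Ext^1_H(\pi,I(\chi))=e(\pi,\chi).
\end{equation}

\section{An integral formula for the multiplicities}\label{formula}

We treat three situations together. In each, $\pi$ is a representation of finite length with a central character, restricted to a group $M$ along an embedding $\iota$:
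\begin{enumerate}
\item $\pi$ is genuine, $M=H$ and $\iota(h)=(h,1)$;
\item $\pi$ is genuine, $M=\Dx$ and $\iota=j$;
\item $\pi$ is a representation of $G$, $M=\Dx$ and $\iota$ is the inclusion.
\end{enumerate}
Fix $\omega_\pi$, and a character $\omega$ of $\Fx$ equal to $\omega_\pi\circ\iota$ on $C$. All representations $\pi$ as above and $\rho$ of $M$, virtual or not, have these central characters. Put
\[
\langle\pi,\rho\rangle=\frac12\sum_L\int_{\Lx/C}\Delta(x)\,\Theta_\pi(\iota(x))\,\Theta_\rho(x^{-1})\,dx.
\]
Here $L$ runs over the quadratic extensions of $F$, with $\Lx$ embedded in $M$, and the measures have mass one. On $M$, the function $\Delta$ is the Jacobian of the Weyl integration formula.

The function $\Delta\Theta_\pi$ is locally bounded, by Harish-Chandra's theorem for $G$ and by \eqref{shimura} for $\Gt$. An irreducible representation $\sigma'$ of $\Dx$ is multiplicity free on each $\Lx$ (see \cite{Pr92}). So after a twist making $\omega$ unitary, its character has $L^2$-norm $\sqrt{\dim\sigma'}$ on $\Lx/C$. Also $\Theta_\sigma=-\Theta_{\sigma'}$ on regular elliptic elements \cite{JL}. By the Cauchy-Schwarz inequality, for fixed $\pi$,
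\begin{equation}\label{bound}
\langle\pi,\rho\rangle=O(\sqrt{\dim\sigma'})\qquad\text{for }\rho=\sigma\text{ or }\rho=\sigma'.
\end{equation}

The next lemma is the theorem of Casselman and Prasad \cite{Pr92} for $G$. For a difference of two irreducible genuine representations it is due to Patel \cite[\S4]{Pa17}, whose argument we follow.

\begin{lemma}\label{smooth}
If $\pi$ is a virtual representation with $W(\pi)=0$ as a virtual $\Zt$-module, then $\Theta_\pi$ extends to a locally constant function on the whole group.
\end{lemma}

\begin{proof}
Let $\pi$ be genuine. Its $\Zt$-eigenspaces $\pi_\mu$ are virtual representations of $\widetilde{\SL}_2(E)$. The operator $a(x)$ identifies the $\psi(x\,\cdot)$-twisted Jacquet module of $\pi_\mu$ with the $\mu\kappa_x$-eigenspace of $W(\pi)$. So all these modules have virtual dimension zero. By \cite{Pa15}, their dimensions are the coefficients of the non-zero nilpotent orbits in the local character expansion of $\pi_\mu$. Hence $\Theta_{\pi_\mu}$ is constant near $1$. As $\Zt\,\widetilde{\SL}_2(E)$ is open, $\Theta_\pi$ is constant near each point of $\Zt$. Any element which is not regular semisimple has conjugates arbitrarily close to a point of $\Zt$, and the lemma follows.
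\end{proof}

\subsection{Truncation}
Let $n$ be large. For $M=\Dx$, let $U=1+\varpi^n(\OO_D\otimes_{\OO_F}\OO_E)$. For a vertex $v$ of the tree of $H$, given by a lattice $\Lambda\subset F^2$, let $U_v=1+\varpi^n{\rm End}_{\OO_E}(\Lambda\otimes\OO_E)$. For an edge $\ee=\{v,v'\}$, let $U_\ee$ be the group $U_vU_{v'}$.

In the genuine case we lift an element $u$ of any of these groups to $(u^{1/2},1)^2$, where $u^{1/2}$ is given by the binomial series. This rule commutes with conjugation, and it agrees with any splitting of $\Gt$ over a compact open subgroup containing $u^{1/2}$. So for large $n$ it realizes all these groups as compact open subgroups of $\Gt$, compatibly with intersections and with conjugation by $M$.

Let $K_0$ and $K_1$ be the stabilizers in $H$ of a vertex $v$ and an edge $\ee$, and $\sgn$ the orientation character of $K_1$. Define
\[
m_n(\pi,\rho)=\begin{cases}\dim\Hom_{\Dx}(\pi^U,\rho)&\text{if }M=\Dx,\\
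\dim\Hom_{K_0}(\pi^{U_v},\rho)-\dim\Hom_{K_1}(\pi^{U_\ee}\otimes\sgn,\rho)&\text{if }M=H.\end{cases}
\]
This is additive in both variables. Write $\EP=\sum_i(-1)^i\dim\Ext^i_H$.

\begin{lemma}\label{limit}
Let $\pi$ be a true representation of finite length.
\begin{enumerate}
\item Let $\rho$ be an irreducible representation of $\Dx$ or an irreducible supercuspidal representation of $H$. Then $m_n(\pi,\rho)$ is non-negative and non-decreasing in $n$, and its limit is the (possibly infinite) multiplicity of $\rho$ in $\pi$.
\item Let $M=H$, let $\pi$ be irreducible, and let $\rho$ be a subquotient of a principal series. Then $\Ext^i_H(\pi,\rho)=0$ for $i\geq2$, and $m_n(\pi,\rho)=\EP(\pi,\rho)$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case of $\Dx$ is clear. For $H$, let $\pi_n=\sum_v\pi^{U_v}$, the sum over all vertices of the tree of $H$. These $H$-submodules increase to $\pi$. We claim that the chain complex
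\begin{equation}\label{res}
0\to\ind_{K_1}^H(\pi^{U_\ee}\otimes\sgn)\to\ind_{K_0}^H\pi^{U_v}\to\pi_n\to0
\end{equation}
is exact. This is the rank one argument of \cite{SS,MS}, which we repeat.

Let $p_v$ and $p_\ee$ be the projectors onto fixed vectors. If $v_0,v_1,\dots,v_r$ is a geodesic, the Iwahori factorization $U_{v_1}=U^-U^0U^+$ along an apartment containing it has $U^-U^0\subset U_{v_0}$ and $U^+\subset U_{v_r}$. So $p_{v_0}p_{v_r}=p_{v_0}p_{v_1}p_{v_r}=p_\ee p_{v_r}$, where $\ee=\{v_0,v_1\}$. Now let $\sum x_v=0$, with $x_v\in\pi^{U_v}$, be a relation supported on a finite subtree. Let $v_0$ be a leaf of the subtree and $\ee$ its edge. Applying $p_{v_0}$ gives $x_{v_0}=-p_\ee\sum_{v\neq v_0}x_v\in\pi^{U_\ee}$. We can therefore remove $v_0$ from the support by subtracting a boundary, and induction gives exactness in the middle. The boundary map is injective because a tree has no cycles.

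Thus \eqref{res} is a projective resolution, and $m_n(\pi,\rho)=\EP(\pi_n,\rho)$. A supercuspidal $\rho$ is both projective and injective, which gives (1). For (2), the finite generation in Proposition \ref{torsion} shows that any given $a(\OO_F^\times)$-isotypic part of $(\pi/\pi_n)_{N(F)}$ vanishes for large $n$. So for large $n$ the module $\pi/\pi_n$ has no component in the Bernstein block of $\rho$, and $\Ext^i_H(\pi,\rho)=\Ext^i_H(\pi_n,\rho)$ for all $i$.
\end{proof}

\begin{lemma}\label{easy}
Let $\pi$ and $\rho$ be virtual representations. Suppose that $W(\pi)=0$, or that $\Theta_\rho$ vanishes near $1$. Then $m_n(\pi,\rho)=\langle\pi,\rho\rangle$ for large $n$.
\end{lemma}

\begin{proof}
Let $(K,U')$ be one of the pairs $(\Dx,U)$, $(K_0,U_v)$, $(K_1,U_\ee)$. The trace of $x\in K$ on $\pi^{U'}$ is the mean value of $\Theta_\pi$ on $\iota(x)U'$. Consider the support in $K$ of $x\mapsto\Theta_\rho(x^{-1})$, which is compact modulo $C$. The function $\Theta_\pi$ is locally constant near its image under $\iota$. In the first case this is Lemma \ref{smooth}. In the second case it holds because the support consists of regular semisimple elements. So for large $n$ the trace equals $\Theta_\pi(\iota(x))$ on this support. Orthogonality of characters on $K$ gives
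\begin{equation}\label{trace}
m_n(\pi,\rho)=\int_{M/C}\phi(x)\,\Theta_\pi(\iota(x))\,\Theta_\rho(x^{-1})\,dx,
\end{equation}
where $\phi=\vol(\Dx/C)^{-1}$ for $\Dx$, and
\[
\phi=\frac{1_{K_0}}{\vol(K_0/C)}-\frac{\sgn\cdot1_{K_1}}{\vol(K_1/C)}
\]
for $H$. The latter is Kottwitz's Euler-Poincar\'e function \cite{Ko}. At regular elements of non-zero trace, its orbital integral is $1$ if the element is elliptic and $0$ otherwise. The Weyl integration formula turns \eqref{trace} into $\langle\pi,\rho\rangle$.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{integral}
Let $\pi$ be irreducible.
\begin{enumerate}
\item If $M=\Dx$, then $\dim\Hom_{\Dx}(\pi\circ\iota,\rho)=\langle\pi,\rho\rangle$ for every $\rho$ of finite length.
\item If $M=H$, then $\EP(\pi,\sigma)=w(\pi,\omega)+\langle\pi,\sigma\rangle$ for every discrete series $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
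If $\pi$ is a character of $G$, (1) is Schur orthogonality. Exclude this case. Let $P$ be a principal series with the central character of $\pi$. By \S\ref{genuine} there is a direct sum $\pi'$ of Weil representations with $W(\pi)\oplus W(\pi')\cong W(P)$. For the linear group take $\pi'=0$.

We first bound the multiplicities. Let $\sigma$ be supercuspidal, and let $\rho$ be $\sigma$ or $\sigma'$ according to $M$. By Mackey theory, only the open orbit $M/\Ex$ in $\mathbb{P}^1(E)$ contributes to $\Hom_M(P,\rho)$. The inducing representation has dimension at most $k^2$, so multiplicity one for the torus $\Ex$ gives $\dim\Hom_M(P,\rho)\leq k^2$. By Lemmas \ref{limit} and \ref{easy}, for large $n$,
\[
m_n(\pi,\rho)\leq m_n(\pi+\pi',\rho)\leq k^2+\langle\pi+\pi'-P,\rho\rangle.
\]
By \eqref{bound}, the multiplicity of $\rho$ in $\pi$ is finite and is $O(\sqrt{\dim\sigma'})$. The same inequality gives finiteness when $\rho$ is a character of $\Dx$.

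Together with Lemma \ref{limit}(2), this shows that
\[
\mathcal{E}(\rho)=\lim_n m_n(\pi,\rho)-\langle\pi,\rho\rangle
\]
is a well defined additive function of the virtual representation $\rho$. By Lemma \ref{easy} it depends only on the germ of $\Theta_\rho$ at $1$. By \eqref{bound} and the estimate just proved, it is $O(\sqrt{\dim\sigma'})$ at $\rho=\sigma$ or $\sigma'$, for $\sigma$ supercuspidal.

Let $M=\Dx$. The germ of $\Theta_\rho$ is the constant $\dim\rho$, so $\mathcal{E}(\rho)=c\dim\rho$ with $c$ independent of $\rho$. The irreducible representations with central character $\omega$ have unbounded dimension. Hence $c=0$, which is (1).

Let $M=H$, and fix a principal series $I$ with central character $\omega$. Its character vanishes on elliptic elements, so $\mathcal{E}(I)=\EP(\pi,I)=w(\pi,\omega)$ by Proposition \ref{torsion}. For any discrete series $\sigma$, the theorem of Casselman and Prasad for $H$ says that $\Theta_I-\Theta_\sigma$ is constant near $1$. Evaluating at elliptic elements shows that the constant is $\dim\sigma'$. Therefore
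\[
w(\pi,\omega)-\mathcal{E}(\sigma)=c\dim\sigma'
\]
with $c$ independent of $\sigma$. Letting $\sigma$ run over supercuspidal representations gives $c=0$ as before. So $\mathcal{E}(\sigma)=w(\pi,\omega)$ for all discrete series, the special ones included.
\end{proof}

\section{Parts B and C of Theorem \ref{main}}

Let $\pi$ be irreducible and genuine, with lift $\Pi$. Put $\nu=1$ if $M=H$ and $\nu=\nu_j$ if $M=\Dx$. Then \eqref{jvalues} holds for $\iota$ in both cases. We extend $\nu$ to $\Ex$ in any way, so that $\Pi\otimes\nu$ is a representation of $G$. Compatibility of $\omega$ means that
\begin{equation}\label{compat}
\omega(z^2)=\nu(z^2)\,\omega_\Pi(z)\quad(z\in\Fx),\qquad\omega(d)=\nu(-d)\,\omega_\Pi(\sqrt d).
\end{equation}

\subsection{Extracting square roots}

\begin{lemma}\label{subst}
Let $\rho$ be an irreducible representation of $\Dx$ with central character $\omega$. For every quadratic extension $L$ of $F$,
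\[
\int_{\Lx/C}\Delta(x)\Theta_\pi(\iota(x))\Theta_\rho(x^{-1})\,dx=\int_{\Lx/\Fx}\Delta(y)\Theta_\Pi(y)\,\nu(\det y)\,\Theta_\rho(y^{-2})\,dy.
\]
\end{lemma}

\begin{proof}
Call the integrand on the right $\Psi(y)$. It is $\Fx$-invariant by \eqref{compat}. By \eqref{shimura}, the integrand on the left is supported on elements which are squares in $L\otimes_FE$, that is, on the subgroup $CL^{\times2}/C$. Let $V$ be its volume. Squaring is a surjective homomorphism from $\Lx/\Fx$ to this subgroup, so it preserves normalized Haar measure. By \eqref{jvalues} and \eqref{shimura}, the left side equals
\begin{equation}\label{mid}
\frac{Vk^2}{4}\int_{\Lx/\Fx}\ \sum_{g^2=y^2}\Delta(g)\Theta_\Pi(g)\,\nu(\det y)\,\Theta_\rho(y^{-2})\,dy.
\end{equation}
Note that $[\Lx:L^{\times2}]=4/|2|_F^2=k^2$ and $\omega_\Pi(-1)=1$.

If $L\not\cong E$, then $d\notin L^{\times2}$ and $V=2/k^2$. The square roots are $g=\pm y$, so the integrand in \eqref{mid} is $2\Psi(y)$, as required.

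If $L\cong E$, then $V=1/k^2$. Let $u\in L$ have square $d$; it is a matrix of trace zero and determinant $-d$. The square roots are $\pm y$ and $\pm yu/\sqrt d$, where $\sqrt d$ is a scalar in $G$. Each of the last two contributes
\[
\omega_\Pi(\sqrt d)^{-1}\,\nu(-d)^{-1}\,\omega(d)\,\Psi(yu)=\Psi(yu),
\]
by \eqref{compat}. So the integral in \eqref{mid} is $4\int\Psi$, as required.
\end{proof}

The function $y\mapsto\Theta_\rho(y^2)$ is the character of $\Sym^2\rho-\wedge^2\rho$. The value $\Theta_\Pi(y)$ is the same whether $L$ is embedded through $H$ or through $\Dx$, since the two embeddings are conjugate in $G$. We sum Lemma \ref{subst} over $L$ and apply Theorem \ref{integral}(1) to the representation $\Pi\otimes\nu$ of $G$. This gives
\begin{equation}\label{key}
\begin{aligned}
\langle\pi,\rho\rangle&=m^{(2)}(\Pi\otimes\nu_j,\rho)&&\text{for }M=\Dx,\\
\langle\pi,\sigma\rangle&=-m^{(2)}(\Pi,\sigma')&&\text{for }M=H.
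\end{aligned}
\end{equation}

\subsection{Completion of the proof of Theorem \ref{main}}
Part (C) follows from \eqref{key} and Theorem \ref{integral}(1). From \eqref{key} and Theorem \ref{integral}(2) we get
\begin{equation}\label{EPB}
\EP(\pi,\sigma)=w(\pi,\omega_\sigma)-m^{(2)}(\Pi,\sigma').
\end{equation}
The first formula of (B) follows once we know that $\Ext^1_H(\pi,\sigma)=0$. This is clear for supercuspidal $\sigma$. The representation $\St\otimes\eta$ is a quotient of $I((\eta,\eta)\delta^{-1/2})$. Since $\Ext^2$ vanishes, $\Ext^1_H(\pi,\St\otimes\eta)$ is a quotient of $\Ext^1_H(\pi,I((\eta,\eta)\delta^{-1/2}))$. The latter is zero by \eqref{extA}. Indeed, in Definition \ref{exc} the absolute value of $\chi_1/\chi_2$ is $1$ in case (i), and it is $|\cdot|_F$ in case (ii), because \eqref{gammacond} makes $\theta$ trivial on $F^{\times2}$. It is never $|\cdot|_F^{-1}$.

For the second formula of (B), put $\chi=(\eta,\eta)\delta^{1/2}$ and use the sequence
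\[
0\to\St\otimes\eta\to I(\chi)\to\eta\circ\det\to0.
\]
The vanishing just proved and \eqref{extA} give $\dim\Ext^1_H(\pi,\eta\circ\det)=e(\pi,\chi)$. By Proposition \ref{torsion} and \eqref{EPB},
\[
\EP(\pi,\eta\circ\det)=m^{(2)}(\Pi,\eta\circ\det)=\dim\Hom_{\Dx}(\Pi,\eta^2\circ\det).
\]
Adding the two equalities completes the proof. \qed

\subsection{Proof of Corollary \ref{roots}}
Every constituent of $\sigma'\otimes\sigma'$ has the form $\varrho'\otimes\omega$, with $\varrho$ as in the statement. We use three known results.
\begin{enumerate}
\item The representation $\varrho'\otimes\omega$ occurs in $\sigma'\otimes\sigma'$ at most once, and it occurs exactly when $\epsilon({\rm Ad}\,\sigma\otimes\varrho)\,\epsilon(\varrho)=-1$ \cite{Pr90,Pr07,Gan}.
\item If it occurs, it lies in $\Sym^2\sigma'$ when $\epsilon(\varrho)=-\omega(-1)$, and in $\wedge^2\sigma'$ otherwise \cite{Pr96,Pr07}.
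\item The space $\Hom_{\Dx}(\Pi,\varrho'\otimes\omega)$ has dimension one if $\epsilon({\rm As}\,\Pi\otimes\omega^{-1}\otimes\varrho)=-\omega_{E/F}(-1)$, and is zero otherwise \cite{Pr92,PSP}.
\end{enumerate}
By (1) and (2), the coefficient of $\varrho'\otimes\omega$ in $\Sym^2\sigma'-\wedge^2\sigma'$ is
\[
\tfrac12\,\omega(-1)\big(\epsilon({\rm Ad}\,\sigma\otimes\varrho)-\epsilon(\varrho)\big).
\]
Now apply (3). \qed

\subsection{Proof of Corollary \ref{almost}}
We need the sign of an invariant bilinear form on a representation of $\Dx$. Such signs were determined by Prasad and Ramakrishnan \cite{PR95,PR12}. We include the short argument, which uses their method of restricting to a torus.

\begin{lemma}\label{FS}
Let $\rho$ be an irreducible representation of $\Dx$, let $\alpha$ be a character of $\Fx$, and put $\eta=\alpha\omega_\rho^{-1}$. Then $m^{(2)}(\alpha\circ\det,\rho)$ is $\alpha(-1)$ if $\eta=1$, it is $-\alpha(-1)$ if $\eta\in Y(\rho)$, and it is $0$ otherwise.
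\end{lemma}

\begin{proof}
We have $\rho^\vee\cong\rho\otimes\omega_\rho^{-1}$. So a non-zero bilinear form with $\mathcal{B}(gv,gv')=\alpha(\det g)\mathcal{B}(v,v')$ exists exactly when $\rho\otimes\eta\cong\rho$. It is then unique up to a scalar, and $m^{(2)}$ is $1$ or $-1$ according as it is symmetric or alternating.

Choose a quadratic subfield $L\subset D$ with $\eta\circ N_{L/F}=1$, and $u\in\Dx$ inducing the conjugation of $L$. Then $u^2=-\det u$ lies in $\Fx$ and is not a norm from $L$. Let $v$ be an $\Lx$-eigenvector. The form pairs its line with the line of the conjugate character, which is spanned by $uv$. Hence $\mathcal{B}(v,uv)\neq0$. Applying $u$ gives $\omega_\rho(u^2)\mathcal{B}(uv,v)=\alpha(-u^2)\mathcal{B}(v,uv)$. So the sign is $\alpha(-1)\eta(u^2)$.
\end{proof}

Take first $\pi=r_\lambda$, and let $\rho$ have a central character $\omega$ satisfying \eqref{compat}. We claim that
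\[
m^{(2)}(\Pi\otimes\nu,\rho)=\lambda(-1)\,m^{(2)}(\lambda\nu\circ\det,\rho).
\]
For $\lambda$ even there is nothing to prove. For $\lambda$ odd, the sum of $\Pi\otimes\nu$ and $\lambda\nu\circ\det$, restricted to $\Dx$, is induced from the character $\lambda\nu\circ N_{E/F}$ of $\Ex$. Its $m^{(2)}$ is the number of characters of $\Ex$ in $\rho$ whose square is $\lambda\nu\circ N_{E/F}$. Evaluating such a square at $\sqrt d$ would give $\omega(d)=\lambda\nu(-d)$, whereas \eqref{compat} says $\omega(d)=\lambda(d)\nu(-d)$. So the number is zero, and the claim holds.

Put $\eta=\lambda\nu\omega^{-1}$ on $\Fx$. For $M=H$, the term $w(r_\lambda,\omega)$ in Theorem \ref{main}(B) cancels the case $\eta=1$ of Lemma \ref{FS}. So the multiplicity is $1$ if $\eta\in Y(\sigma)$, and $0$ otherwise. For $M=\Dx$ we have $\eta(d)=\nu(-1)=-1$, so $\eta\neq1$. By Theorem \ref{main}(C) the multiplicity is $-\nu(-1)=1$ if $\eta\in Y(\rho)$, and $0$ otherwise. These are the formulas of the corollary for $r_\lambda$.

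For general $\pi$, choose a direct sum $r$ of Weil representations with $W(r)\cong W(\pi)$. By Theorem \ref{integral} and the vanishing of $\Ext^1$, the multiplicities of a discrete series $\rho$ of $M$ in $\pi$ and in $r$ differ by $\langle\pi-r,\rho\rangle$. By \eqref{trace} and Lemma \ref{smooth}, this is the trace on $\rho^\vee$ of a fixed smooth function with compact support modulo $C$. Only finitely many discrete series with a given central character have vectors fixed by a given open subgroup, and there are $k$ compatible central characters. \qed

\section{A remark on sums of multiplicities}\label{sums}

Since the Working Hypothesis is false, one may ask whether the identities in parts (B) and (C) of Theorem \ref{patel} hold anyway for some choice of splittings. Changing the splitting over $H$ amounts to twisting $\pi$ by a character and changing $j$. So it is enough to vary $j$. Put
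\[
\Sigma_j(\pi,\sigma)=\dim\Hom_H(\pi,\sigma)+\dim\Hom_{\Dx}(\pi\circ j,\sigma').
\]

\begin{proposition}
\begin{enumerate}
\item The identity $\Sigma_j(\pi,\sigma)=k$ holds for all irreducible principal series $\pi$ and all compatible discrete series $\sigma$ if and only if $\nu_j=\omega_{E/F}$. Such a $j$ exists if and only if $-1$ is not a norm from $E$. For any other $j$, the identity fails for a pair satisfying the condition on the closed orbit in Theorem \ref{patel}(B).
\item For every $j$ there are a direct sum $r$ of Weil representations, with the central character and the twisted Jacquet module of a principal series, and a compatible supercuspidal $\sigma$, such that $\Sigma_j(r,\sigma)$ is $0$ or $3k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Twisting $j$ by a character multiplies $\nu_j$ by its square. So by Theorem \ref{split} the $\nu_j$ are exactly the odd characters of $\Fx$, which gives the assertion on existence.

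Suppose $\nu_j=\omega_{E/F}$. By \eqref{jvalues}, $j(c)=(c,1)$ on $C$, so $\sigma'$ is compatible. The restriction of $\Pi$ to $\Dx$ is induced from $\Ex$, so it is unchanged by twisting with $\omega_{E/F}$. Adding (B) and (C) of Theorem \ref{main} gives $\Sigma_j(\pi,\sigma)=w(\pi,\omega_\sigma)=k$.

Suppose $\nu_j\neq\omega_{E/F}$. Then $\nu_j\circ N_{E/F}\neq1$, as $\nu_j\neq1$. Take $\pi=P(\tau(1,1))$ and $\sigma=\St$. Here $\Pi|_{\Dx}=\Ind_{\Ex}^{\Dx}1$ and $\sigma'=1$. Thus $m^{(2)}(\Pi,1)=1$ and $m^{(2)}(\Pi\otimes\nu_j,1)=0$, and $\Sigma_j(\pi,\sigma)=k-1$. The closed orbit contributes representations $I((\eta_1,\eta_2)\delta^{1/2})$ with $\eta_i^2=1$, and none of them has $\St$ as a quotient.

(2) Given $\sigma$, extend $\omega_\sigma|_C$ to $E^{\times2}$, and let $r$ be the sum of the $r_\lambda$ over the $k^2$ characters $\lambda$ with this restriction to $E^{\times2}$. Then $W(r)$ is the twisted Jacquet module of a principal series. By Corollary \ref{almost},
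\[
\dim\Hom_H(r,\sigma)=k\cdot\#\{\eta\in Y(\sigma):\eta(d)=1\}.
\]
If $j(c)\neq(c,1)$ for some $c\in C$, then $\sigma'$ is not compatible. A dihedral $\sigma$ with $Y(\sigma)=\{\eta\}$ and $\eta(d)=-1$ then gives $\Sigma_j(r,\sigma)=0$.

If $j(c)=(c,1)$ on $C$, then $\nu_j^2=1$ and $\nu_j(d)=-1$. By Corollary \ref{almost}, each $\eta\in Y(\sigma)$ with $\eta(d)=-1$ contributes $k$ to $\dim\Hom_{\Dx}(r\circ j,\sigma')$. Hence $\Sigma_j(r,\sigma)=k\cdot\#Y(\sigma)$. Take $\sigma$ whose parameter has as projective image the Galois group of a biquadratic extension of $F$. Then $\#Y(\sigma)=3$, and the sum is $3k$.
\end{proof}

\end{document}
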